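\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eproof}{\hfill$\blacksquare$\medskip}

\title{Spatial mixing and loss of the Gibbs property\\ in noisy voter models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary measure of the noisy voter model, in which each site either copies the opinion of another site or resets its own at random. We ask whether the conditional probabilities of this measure behave like those of a high-temperature equilibrium state. We first prove an explicit two-sided decoupling inequality, valid on every graph and for every positive noise. On $\Z^d$, it gives uniform finite energy and exponential ratio weak mixing. We then show that, in every dimension $d\ge2$, the measure can nevertheless fail to be a Gibbs measure. This happens for arbitrarily weak nearest-neighbor interaction, both in the symmetric model with any sufficiently large number of opinions and in the two-opinion model with biased noise.
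\end{abstract}

\section{Introduction}

Imitation perturbed by noise is one of the simplest mechanisms of collective behavior. Its standard lattice version is the noisy voter model of Granovsky and Madras \cite{GM}, which adds spontaneous changes of opinion to the voter model \cite{CS,HL}. Its relaxation in time is well understood. There is a unique stationary measure $\mu$, the mixing time on finite graphs is at most logarithmic \cite{Ra}, and cutoff holds under broad assumptions \cite{CL,CPS}. In one dimension, the symmetric two-opinion model is a stochastic Ising model. In higher dimensions the dynamics is not reversible and no formula for $\mu$ is known.

This work concerns the conditional probabilities of $\mu$. Suppose that we observe, at one instant, all the opinions outside some region. We ask two questions. Does this observation have a negligible effect deep inside the region, however unlikely it may be? If the region is a single site, is the conditional law of that site almost determined by the nearby observations? The first property is weak spatial mixing. The second one is quasilocality, and every Gibbs measure has it. An equilibrium state at high temperature has both.

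Ramadas \cite{Ra} proposed that the noisy voter model should be regarded as being at high temperature for every value of the noise. He deduced a spatial mixing property from fast relaxation by the argument of \cite{DSVW}. That argument compares dynamics whose boundary opinions are frozen at all times. For a reversible system, freezing the boundary is the same as conditioning on it. Here it is not, because an observation at one instant changes the law of the whole past. Fast relaxation therefore answers neither of our questions directly.

The answer to the first question is positive for all values of the parameters. Theorem \ref{thm_mixing} bounds the ratio $\mu(E\cap E')/\mu(E)\mu(E')$ from above and below, for arbitrary events on disjoint sets of sites, by an explicit product over pairs of sites. The proof uses the hierarchy of equations satisfied by the marginals of $\mu$. Copying changes one site at a time and involves only one other site, so this hierarchy is closed. The closure is a form of the duality of \cite{HL}, and it was used for mean-field copying dynamics in \cite{CCDW}. We construct subsolutions of the hierarchy and conclude by a comparison principle.

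The answer to the second question is negative. Theorem \ref{thm_gibbs} exhibits, for each $d\ge2$, a range of parameters in which $\mu$ is not quasilocal. The dynamics is nearest-neighbor and isotropic, and almost all of its updates are independent resets. It can also be taken invariant under all permutations of the opinions. We construct an observation whose possible genealogies form a hard-core lattice gas at high activity. This gas has two phases, and remote observations select one of them.

The Gibbs property of non-reversible stationary measures has a long history, reviewed in \cite[Section 4.5.4]{EFS}. Liggett \cite[Chapter IV]{Li} raised the question for systems with strictly positive local rates, while Lebowitz and Schonmann \cite{LS} argued that quasilocality should generally fail out of equilibrium. The Gibbs property is known for sufficiently small perturbations of a fixed independent dynamics \cite{LMS,MV}. Our parameters lie outside this regime, because the interaction is weak compared with the total noise but strong compared with the smallest reset rate. The noiseless voter model \cite{EFS,LS} and cellular automata with one-sided noise \cite{FT} are known to be non-Gibbsian because large monochromatic regions are too likely. Theorem \ref{thm_mixing} rules out that mechanism here.

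Detecting a failure of quasilocality through a phase transition of hidden variables is the method of Griffiths, Pearce and Israel, developed in \cite{EFS}. It was applied to time-evolved measures in \cite{EFHR}, and related results for randomly colored clusters appear in \cite{Ha}. We also use the hook-length formula for forests \cite{Kn}, and Dobrushin's version of the Peierls argument \cite{Do}, in which the interior of a contour is translated.

We describe the models in section \ref{sec_models}. Section \ref{sec_hierarchy} gives the hierarchy and the definition of quasilocality. Section \ref{sec_results} contains the two theorems, and section \ref{sec_conclusion} lists what remains open. The two estimates needed for the second theorem are proved in the appendices.

\section{Noisy voter models}
\label{sec_models}

\subsection{The general dynamics}

We are given a countable set of sites, each of which holds an opinion in $\{1,\dots,q\}$. Independently at each site $x$:
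\begin{itemize}
\item[-] at rate $p(x,y)\ge0$, the site $x$ copies the opinion of the site $y\neq x$;
\item[-] at rate $b_i>0$, the opinion of $x$ is reset to $i$.
\end{itemize}
We assume that $p(x):=\sum_y p(x,y)\le\lambda$ for some $\lambda\in(0,\infty)$, and we set
\[
\delta=\sum_i b_i,\qquad b_*=\min_i b_i,\qquad r=\frac{\lambda}{\lambda+b_*}.
\]
Two sites are adjacent if $p(x,y)+p(y,x)>0$. The associated graph distance, possibly infinite, is denoted by $\dist$.

\subsection{The lattice dynamics}

In the \emph{lattice model}, the set of sites is $\Z^d$, and $p(x,y)=\eps>0$ for nearest neighbors, with $p(x,y)=0$ otherwise. We take $\lambda=2d\eps$ and choose the time unit so that
\begin{equation}
2d\eps+\delta=1. \label{eq_unit}
\end{equation}
Two cases will be singled out: the \emph{two-opinion model}, where $q=2$, and the \emph{symmetric model}, where $b_1=\dots=b_q$.

\subsection{Lineages and the stationary measure}

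We recall the graphical construction of $\mu$ (see \cite{CPS,GM}). Time runs from the present into the past. Each site $x$ carries independent Poisson processes of \emph{marks}: arrows to $y$ at rate $p(x,y)$, and resets to $i$ at rate $b_i$. The \emph{lineage} of $x$ starts at $x$ and waits for the next mark at its current site. It follows the arrows and ends at its first reset, whose value is $\eta(x)$. Lineages which meet stay together. Each lineage ends at rate $\delta$, so the initial condition is forgotten, and the law $\mu$ of $\eta$ is the unique stationary measure. We have $\mu(\eta(x)=i)=b_i/\delta$, and every cylinder has positive probability.

\section{Stationary hierarchy and conditional probabilities}
\label{sec_hierarchy}

\subsection{The hierarchy}

A \emph{pattern} is a map $\xi$ from a finite set $A$ of sites to the opinions. The marginals of $\mu$ are the numbers
\[
F(\xi)=\mu(\eta=\xi\text{ on }A).
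\]
For $x\in A$, let $\xi^x$ be the restriction of $\xi$ to $A\setminus\{x\}$. Let $\xi^{x\to y}$ be obtained from $\xi^x$ by prescribing the value $\xi(x)$ at $y$. If this contradicts a value already prescribed at $y$, any function evaluated at $\xi^{x\to y}$ is set to zero.

\begin{proposition}
\label{prop_hierarchy}
For every pattern $\xi$ on $A$,
\begin{equation}
\sum_{x\in A}(\delta+p(x))\,F(\xi)=\sum_{x\in A}\Big\{b_{\xi(x)}F(\xi^x)+\sum_y p(x,y)F(\xi^{x\to y})\Big\}. \label{eq_hierarchy}
\end{equation}
Moreover, $0\le F(\xi^{x\to y})\le F(\xi^x)$.
\end{proposition}

\noindent{\bf Proof.} Condition on the first mark which occurs in $A$. A reset at $x$ must have the value $\xi(x)$, and it removes the constraint at $x$. An arrow from $x$ to $y$ transfers this constraint to $y$. This gives (\ref{eq_hierarchy}). The inequality holds because $\xi^{x\to y}$ includes all the constraints of $\xi^x$. \eproof

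\subsection{Quasilocality}

The stationary measure of the lattice model is translation invariant. It is \emph{quasilocal} if the conditional law of $\eta(0)$ given all the other opinions has a version which is continuous for the product topology. Every Gibbs measure for a uniformly absolutely summable interaction, of finite or infinite range, is quasilocal \cite{EFS}.

\section{Spatial mixing and the Gibbs property}
\label{sec_results}

\subsection{Decoupling for all positive noises}

For disjoint sets of sites $A$ and $B$, define
\[
\Phi(A,B)=\prod_{x\in A}\prod_{y\in B}\big(1-r^{\dist(x,y)}\big).
\]

\begin{theorem}
\label{thm_mixing}
In the general model, let $E$ and $E'$ be events depending on the opinions in disjoint sets $A$ and $B$ respectively. If $\Phi(A,B)>0$, then
\begin{equation}
\Phi(A,B)\,\mu(E)\mu(E')\le\mu(E\cap E')\le\frac{\mu(E)\mu(E')}{\Phi(A,B)}. \label{eq_mixing}
\end{equation}
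\end{theorem}

\noindent{\bf Proof.} It is enough to treat patterns $\xi,\zeta$ on finite sets $A,B$. General events on finite sets follow by summation. Infinite sets follow by approximation, since $\Phi$ decreases when its arguments grow.

Let $G$ be either of the functions
\[
G_1(\xi,\zeta)=F(\xi)F(\zeta),\qquad G_2(\xi,\zeta)=F(\xi\cup\zeta).
\]
Put $R=\sum_{x\in A\cup B}(\delta+p(x))$, and let $b(x)$ be the reset rate of the opinion prescribed at $x$. We apply Proposition \ref{prop_hierarchy} to each factor of $G_1$, or directly to $G_2$. In both cases we obtain
\begin{equation}
R\,G=\sum_{x\in A\cup B}\Big\{b(x)G^x+\sum_y p(x,y)G^{xy}\Big\},\qquad 0\le G^{xy}\le G^x, \label{eq_G}
\end{equation}
where $G^x$ and $G^{xy}$ are the values after the constraint at $x$ has been removed or transferred to $y$.

For a bounded function $U$ of pairs of patterns with disjoint supports, and for $A\cup B\neq\emptyset$, define $TU$ by
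\begin{align*}
R\,TU(\xi,\zeta)={}&\sum_{x\in A}\Big\{b(x)U(\xi^x,\zeta)+\sum_{y\notin B}p(x,y)U(\xi^{x\to y},\zeta)\Big\}\\
&+\sum_{x\in B}\Big\{b(x)U(\xi,\zeta^x)+\sum_{y\notin A}p(x,y)U(\xi,\zeta^{x\to y})\Big\}.
\end{align*}
Compared with (\ref{eq_G}), only the transfers between $A$ and $B$ are missing. Hence $TG\le G$.

We claim that $T(\Phi G)\ge\Phi G$. Let $\varphi(y)=\prod_{u\in B}(1-r^{\dist(y,u)})$, which vanishes on $B$. For $t_u\in[0,1]$, the function $s\mapsto\prod_u(1-st_u)$ is convex on $[0,1]$. So, for adjacent sites $x$ and $y$,
\[
\varphi(x)\le\prod_{u\in B}\big(1-r\cdot r^{\dist(y,u)}\big)\le1-r+r\varphi(y).
\]
Since $1/r-1=b_*/\lambda$, this can be written
\begin{equation}
\varphi(y)-\varphi(x)\ge-\frac{b_*}{\lambda}\,(1-\varphi(x)). \label{eq_phi}
\end{equation}
Fix $x\in A$ and let $\Phi^x=\Phi(A\setminus\{x\},B)$, so that $\Phi=\Phi^x\varphi(x)$. After a transfer from $x$ to $y\notin B$, the new value of $\Phi$ is at least $\Phi^x\varphi(y)$. By (\ref{eq_G}), the contribution of $x$ to $R\,(T(\Phi G)-\Phi G)$ is therefore at least
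\[
\Phi^x\Big\{b(x)(1-\varphi(x))\,G^x+\sum_y p(x,y)(\varphi(y)-\varphi(x))\,G^{xy}\Big\}.
\]
This is nonnegative, by (\ref{eq_phi}) and the bounds $0\le G^{xy}\le G^x$, $p(x)\le\lambda$ and $b(x)\ge b_*$. The sites of $B$ are treated symmetrically, and the claim follows.

Now let $U=\Phi G_1-G_2$ or $U=\Phi G_2-G_1$. Then $|U|\le1$, $U\le TU$ and $U(\emptyset,\emptyset)=0$. Suppose that $U\le0$ whenever $|A|+|B|<k$, and let $M$ be the supremum of $\max(U,0)$ over the pairs with $|A|+|B|=k$. The reset terms in $TU$ are nonpositive, so $M\le\lambda M/(\lambda+\delta)$ and $M=0$. By induction $U\le0$, which is (\ref{eq_mixing}). \eproof

\begin{corollary}
\label{cor_mixing}
Consider the lattice model with arbitrary $d$, $q$, $\eps$ and $b_i>0$.

\noindent(i) Given all the other opinions, $\eta(0)=i$ with probability at least
\[
\frac{b_i}{\delta}\prod_{y\ne0}\big(1-r^{|y|_1}\big)>0 .
\]

\noindent(ii) Let $1\le m\le N$. Let $E$ depend on the sites of $[-N+m,N-m]^d$ and $E'$ on the sites outside $[-N,N]^d$, both with positive probability. Then
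\[
\Big|\log\frac{\mu(E\,|\,E')}{\mu(E)}\Big|\le C(d,r)\,N^{d-1}r^m .
\]
\end{corollary}

\noindent{\bf Proof.} For (i), take $A=\{0\}$ in (\ref{eq_mixing}). For (ii), use
\[
-\log\Phi(A,B)\le(1-r)^{-1}\sum_{x\in A,\,y\in B}r^{|x-y|_1}
\]
and sum the geometric series. \eproof

Property (i) is uniform finite energy, and the last bound gives ratio weak mixing in the sense of \cite{Al}.

\subsection{Failure of quasilocality}

From now on $d\ge2$, $b=b_1$ and $\theta=1/(2d-1)$.

\begin{theorem}
\label{thm_gibbs}
There is $c_0=c_0(d)>0$ with the following property. For every $c\in(0,c_0)$ there is $\eps_0>0$ such that, in the two-opinion model and in the symmetric model, $\mu$ is not quasilocal whenever
\begin{equation}
\eps\le\eps_0\qquad\text{and}\qquad c\,\eps^{1+\theta}\le b\le c_0\,\eps^{1+\theta}. \label{eq_window}
\end{equation}
In particular, $\mu$ is then not a Gibbs measure.
\end{theorem}

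\begin{remark}
In the symmetric model, $b=(1-2d\eps)/q$. So for every sufficiently large $q$, the theorem applies to a nonempty open interval of values of $\eps$, of order $q^{-1+1/(2d)}$.
\end{remark}

We first fix the scales. Let $z=b/\eps$. By (\ref{eq_window}), the number $\eps z^{-(2d-1)}$ lies in $[c_0^{-1/\theta},c^{-1/\theta}]$. If $c_0$ is small, we can therefore choose an integer $n$ and a real number $\kappa$ such that
\begin{equation}
\eps z^{-(2d-1)}=\kappa^{2dn},\qquad \tfrac94\le\kappa\le\tfrac{11}4,\qquad L:=n+1\in8\Z. \label{eq_scales}
\end{equation}
Decreasing $c_0$ makes $n$ as large as we wish. For fixed $c$, only finitely many values of $n$ occur. It is thus enough to prove the theorem when $n\ge n_0(d)$ and $\eps\le\eps_0(d,n)$.

Next we describe the observations. The points $Lv$, $v\in\Z^d$, are called \emph{nodes}. To each nearest-neighbor edge $e=\{u,v\}$ of $\Z^d$ we associate the \emph{wire} $W_e$, made of the $n$ sites strictly between $Lu$ and $Lv$. The \emph{star} $S_v$ consists of $Lv$ and the $2d$ adjacent wires. The \emph{cell} $Q_v$ is the set of sites of $Lv+(-L/2,L/2]^d$.

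We also fix a background configuration $\pi$. In the two-opinion model, $\pi\equiv2$. In the symmetric model, $\pi$ assigns distinct opinions in $\{2,\dots,q\}$ to the $8^d$ classes of $\Z^d/8\Z^d$, which is possible for small $\eps$. The common reset rate of the background opinions is denoted by $a$.

For a set $\cE$ of edges, let $\sigma_\cE$ be equal to $1$ on the wires $W_e$, $e\in\cE$, and to $\pi$ elsewhere. Sites with value $1$ are \emph{occupied} and the others are \emph{vacant}. All nodes are vacant. The star $S_v$ is \emph{complete} if all the edges at $v$ belong to $\cE$.

\subsection{The gas of genealogies}

Let $\cE$ be finite, and let $\Lambda$ be a finite set containing its wires and their end nodes. Run the lineages of all the sites of $\Lambda$. A mark is \emph{used} if a lineage is present when it occurs. The used arrows divide $\Z^d$ into finite connected sets, all but finitely many of which are singletons. We call any such partition a \emph{tiling}.

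For a finite connected set $\gamma$, let $w(\gamma)$ be the probability of the following event:
\begin{itemize}
\item[-] the lineages of $\gamma\cap\Lambda$ stay in $\gamma$, and the arrows they use connect $\gamma$;
\item[-] the lineage of each $x\in\gamma\cap\Lambda$ ends with the value $\sigma_\cE(x)$.
\end{itemize}
This event depends only on the marks in $\gamma$. By independence, $F(\sigma_\cE|_\Lambda)$ is the sum over all tilings $\omega$ of $\prod_{\gamma\in\omega}w(\gamma)$.

All complete stars have the same positive weight, which we write as $a\,g^{2dn}$. If $\gamma\cap\Lambda$ has $m_0$ vacant sites and $m_1$ occupied sites, set
\[
\widehat w(\gamma)=a^{-m_0}g^{-m_1}w(\gamma).
\]
Then $\widehat w=1$ for vacant singletons and for complete stars. Every other finite connected set is called a \emph{defect}. We obtain
\begin{equation}
F(\sigma_\cE|_\Lambda)=a^{|\Lambda|}\Big(\frac ga\Big)^{n|\cE|}Z(\cE),\qquad Z(\cE)=\sum_\omega\ \prod_{\text{defects }\gamma\in\omega}\widehat w(\gamma). \label{eq_Z}
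\end{equation}
We write $[\gamma]=\{v:\gamma\cap Q_v\ne\emptyset\}$. This is a connected subset of $\Z^d$.

\begin{proposition}
\label{prop_defects}
Let $\rho\in(0,1)$. If $n\ge n_0(d,\rho)$ and $\eps\le\eps_0(d,n,\rho)$, then for all $\cE$ and $\Lambda$ as above and every finite set $U\subset\Z^d$,
\begin{equation}
\sum_{\text{defects }\gamma:\ [\gamma]=U}\widehat w(\gamma)\le\rho^{|U|}. \label{eq_defects}
\end{equation}
\end{proposition}

Appendix \ref{app_defects} contains the proof. The choice (\ref{eq_scales}) has the following interpretation. Merging $2d$ wires through a node costs one more arrow and saves $2d-1$ resets, for a net factor $\kappa^n$ per wire. As $\kappa>2$, this outweighs the number of ways in which a wire can coalesce on its own. A wire joined to two nodes must wait for the lineages of other wires to arrive, which costs a factor $3^{-n}$ or smaller. As $\kappa<3$, adjacent stars exclude each other.

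We now choose boundary conditions. Let $\Delta=[-N,N]^d\cap\Z^d$ with $N\ge2$, and let $\Lambda$ be the union of the cells $Q_v$ with $|v|_\infty\le N+1$. The parity of $v$ is $v_1+\dots+v_d$ modulo $2$. For $s\in\{0,1\}$, let $\cE_s$ be the set of edges whose endpoint of parity $s$ lies in $\Delta$. Let $\cE_s'$ be obtained from $\cE_s$ by removing the $2d$ edges at the origin.

\begin{proposition}
\label{prop_peierls}
There is $\rho=\rho(d)\in(0,1)$ such that (\ref{eq_defects}) implies, for all $N\ge2$,
\[
\frac{Z(\cE_0')}{Z(\cE_0)}\ge\frac34,\qquad \frac{Z(\cE_1')}{Z(\cE_1)}\le\frac12 .
\]
\end{proposition}

This proposition is proved in Appendix \ref{app_peierls}.

\medskip
\noindent{\bf Proof of Theorem \ref{thm_gibbs}.} Suppose that $\mu$ is quasilocal. By Corollary \ref{cor_mixing} (i), and since $\mu$ has full support, the continuous one-site conditional probabilities are everywhere positive. A one-site conditional probability given finitely many opinions is an average of them over a cylinder.

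Now let $\sigma^N\to\sigma$ in the product topology, and let $\tilde\sigma^N$ be obtained from $\sigma^N$ by imposing a fixed value at one fixed site. It follows that $F(\tilde\sigma^N|_\Lambda)/F(\sigma^N|_\Lambda)$ converges as $N\to\infty$, and that the limit depends on the sequence only through $\sigma$. By iteration, the same is true if the values are imposed on a fixed finite set.

For both values of $s$, the configuration $\sigma_{\cE_s}$ converges to the one in which all the wires are occupied. The configuration $\sigma_{\cE_s'}$ is obtained from it by imposing $\pi$ on $S_0$. By (\ref{eq_Z}),
\[
\frac{F(\sigma_{\cE_s'}|_\Lambda)}{F(\sigma_{\cE_s}|_\Lambda)}=\Big(\frac ag\Big)^{2dn}\frac{Z(\cE_s')}{Z(\cE_s)} .
\]
So the two ratios of Proposition \ref{prop_peierls} have the same limit. This contradicts Propositions \ref{prop_defects} and \ref{prop_peierls}. \eproof

\section{Conclusion}
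\label{sec_conclusion}

We have answered two questions about the stationary measure of the noisy voter model on $\Z^d$. For every positive noise, an arbitrary observation has an exponentially small effect across an unobserved region. Across an observed region, its effect need not decay at all when $d\ge2$. The model thus always has the weak mixing property of a high-temperature state, but it is not always a Gibbs state.

Theorem \ref{thm_gibbs} concerns the window (\ref{eq_window}), and we have not determined the whole set of non-Gibbsian parameters. In particular, Theorem \ref{thm_mixing} applies to the symmetric two-opinion model with small noise, but the quasilocality of that model remains open for $d\ge2$.

\appendix

\section{Weights of the defects}
\label{app_defects}

\subsection{Preliminaries}

Below, $C$ denotes constants depending only on $d$, and $C_n$ denotes constants depending only on $d$ and $n$. The word wire refers to the wires of $\cE$. By (\ref{eq_unit}), the marks at a site occur at rate one and have independent labels. The label is a given arrow with probability $\eps$, and a reset to $i$ with probability $b_i$. The time of the first mark at $x$ is denoted by $\tau_x$.

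We use the hook-length formula \cite[Section 5.1.4]{Kn} in the following form. Let the vertices of a finite rooted forest carry independent exponential variables $\tau_x$ of rate one. Let $h(x)$ be the number of descendants of $x$, including $x$. The probability that every variable is smaller than that of its parent is $\prod_x h(x)^{-1}$.

\begin{lemma}
\label{lem_g}
We have $g\ge\eps z^{1/n}g_0$, where $g_0^n=\kappa^n/(3n\cdot n!)$.
\end{lemma}

\noindent{\bf Proof.} In a complete star, require the first marks of the wire sites to be arrows towards the node, with times increasing towards the node. Require the first mark of the node to be a reset to its background value, earlier than all these arrows. Require its second mark to be a reset to $1$, later than all these arrows. By lack of memory, each of the last two ordering conditions contributes a factor $1/(2dn+1)$. Therefore
\[
a\,g^{2dn}\ge a\,b\,\eps^{2dn}(n!)^{-2d}(2dn+1)^{-2}.
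\]
By (\ref{eq_scales}), $b=\kappa^{2dn}z^{2d}$. We conclude with $(2dn+1)^{1/d}\le3n$. \eproof

The rest of this appendix proves Proposition \ref{prop_defects}.

\subsection{Counting arrows and resets}

Fix a defect $\gamma$ and an outcome of the event defining $w(\gamma)$. Each lineage carries the value of $\sigma_\cE$ at its starting point, and lineages which meet carry the same value. The \emph{record} of the outcome lists, for each site, the labels of the used marks in chronological order, together with the values carried by the lineages using them. A used mark is a \emph{$1$-mark} if this value is $1$, and a \emph{background mark} otherwise. Every site of a defect has a used mark, so the record determines $\gamma$.

We may draw the label of the $j$-th used mark at $x$ from the $j$-th entry of an independent sequence attached to $x$. This does not change the law of the lineages, since whether a mark is used is decided before its label is read. The probability of a record is therefore at most the product of the probabilities of its labels, times the probability $P$ of the inequalities between the $\tau_x$ which the record forces.

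Let $X_0$ be the number of background arrows and $k_0$ the number of background resets. For small $\eps$,
\begin{equation}
\eps^{X_0}a^{k_0-m_0}\le\eps^{X_0/2}. \label{eq_background}
\end{equation}
To see this, group the background lineages according to the reset at which they end. Distinct groups use distinct marks. A group of $m$ lineages uses at least $m-1$ arrows, so $m_0-k_0\le X_0$. This suffices in the two-opinion model, where $a\ge\eps^{1/2}$. In the symmetric model, the starting points of a group are at mutual distance at least $8$. If $m\ge2$, the group then uses at least $4m$ arrows, four near each starting point. Hence $m_0-k_0\le X_0/4$, and (\ref{eq_background}) follows from $a=b\ge\eps^2$.

Let $Y$ be the set of vacant sites visited by lineages of value $1$. Each site of $Y$ and each occupied site of $\gamma$ has a $1$-mark. We write the number of $1$-marks as $m_1+|Y|+X_1$, with $X_1\ge0$. If $k$ of them are resets, the product of their label probabilities is $\eps^{m_1+|Y|+X_1}z^k$.

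Let $\mathcal G$ be the simple graph whose vertices are the sites with a $1$-mark, and whose edges are the lattice edges crossed by lineages of value $1$. It has at most $k$ components. A site of $Y$ is a \emph{hub} if $\mathcal G$ joins it to $2d$ occupied sites. Hubs are nodes, since any other vacant site has at most two occupied neighbors. Let $H$ be the number of hubs.

Let $\ell$ be the number of wires meeting $\gamma$. For such a wire, let $c_e\ge1$ be the number of components of $\mathcal G$ restricted to $W_e\cap\gamma$. The wire is \emph{broken} if $c_e\ge2$ or $W_e\not\subset\gamma$. Let $\ell'$ be the number of broken wires.

Contract each of the components inside the wires to a point. Sites of distinct wires are never neighbors, so every remaining edge touches $Y$. Charge such an edge to its endpoint in $Y$, or half to each endpoint if both are in $Y$. A hub receives $2d$, and any other site of $Y$ receives at most $2d-1/2$. The number of components is at least the number of vertices minus the number of edges. Thus
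\[
k\ge\sum_e c_e-(2d-1)|Y|+\tfrac12(|Y|-H).
\]
In addition, $\sum_ec_e-m_1/n\ge\ell'/n$. By (\ref{eq_scales}) and $z\le\eps^\theta$, we deduce that
\[
\eps^{|Y|}z^{k-m_1/n}\le\kappa^{2dn|Y|}\,\eps^{\theta((|Y|-H)/2+\ell'/n)}.
\]
Set
\[
f=X_0+X_1+(|Y|-H)+\ell' .
\]
With (\ref{eq_background}) and Lemma \ref{lem_g}, the contribution of the record to $\widehat w(\gamma)$ is at most
\begin{equation}
\big(C_n\eps^{\theta/n}\big)^f\,\kappa^{2dnH}\,g_0^{-m_1}\,P. \label{eq_record1}
\end{equation}

\subsection{Ordering of the times}

A site of $\gamma$ is \emph{flawed} if one of the following holds:
\begin{itemize}
\item[-] it is an endpoint of a background arrow;
\item[-] it has more than one $1$-mark;
\item[-] it lies in $Y$ and is not a hub;
\item[-] it lies on a broken wire.
\end{itemize}
The flawed sites lie in at most $2f$ cells. An unflawed occupied site $x$ has exactly one used mark, at time $\tau_x$. An unflawed vacant site of $\gamma$ is a hub with exactly two used marks: a background reset, then a $1$-mark. A wire and its end nodes lie in two cells, so
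\begin{equation}
|[\gamma]|\le2(\ell+f). \label{eq_size}
\end{equation}

For unflawed occupied sites $x$ and $y$, call $y$ the \emph{parent} of $x$ in two cases: the mark of $x$ is an arrow to $y$, or it is an arrow to an unflawed hub whose $1$-mark is an arrow to $y$. The lineage of $x$ then reaches $y$ before the only used mark of $y$, so $\tau_x<\tau_y$. This defines a forest, and $P\le\prod_xh(x)^{-1}$.

Consider a wire which meets $\gamma$ and has no flawed site. Each of its $n-1$ internal edges is crossed, and the time ordering forbids crossings in both directions. So $n-1$ of its $n$ marks are internal arrows, and they lead to the remaining site, which we call the \emph{sink}. The mark of the sink is a reset or an arrow leaving the wire.

Call a wire meeting $\gamma$ \emph{clean} if there is no flawed site within $\ell^\infty$ distance $2L$ of it. At most $Cf$ wires meeting $\gamma$ are not clean. Let $j(e)\in\{0,1,2\}$ be the number of hubs at the ends of $W_e$, so that $\sum_ej(e)=2dH$. For a clean wire, set
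\[
t_e=\kappa^{n(j(e)-1)}\,n!\prod_{x\in W_e}h(x)^{-1}.
\]
Each of the other wires contributes at most $C_n$ to $\kappa^{2dnH}g_0^{-m_1}$. Hence
\begin{equation}
\kappa^{2dnH}g_0^{-m_1}P\le C_n^f\prod_{e\text{ clean}}3n\,t_e . \label{eq_product}
\end{equation}

\begin{lemma}
\label{lem_hook}
Let $\alpha=11/12$. For a clean wire, $t_e\le1$ if $j(e)=1$, and $t_e\le\alpha^n$ otherwise.
\end{lemma}

\noindent{\bf Proof.} If the sink is the $i$-th site of the wire, then
\begin{equation}
\prod_{x\in W_e}h(x)\ge n\,(i-1)!\,(n-i)!=n!\Big/\binom{n-1}{i-1}. \label{eq_hook}
\end{equation}
For $j(e)=0$, this gives $t_e\le(2/\kappa)^n\le\alpha^n$.

A hub at an end of $W_e$ is joined in $\mathcal G$ to the adjacent site of $W_e$. Either this site is the sink and points to the hub, or the only $1$-mark of the hub points into $W_e$. In the second case we say that the hub \emph{feeds} $W_e$. The other $2d-1$ wires at that hub have no flawed site, and their sinks must then point to the hub. So $h(x)\ge(2d-1)n\ge3n$ for every site of $W_e$ from the feeding end up to and including the sink.

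Let $j(e)=1$. If the hub does not feed $W_e$, the sink is an end site, and (\ref{eq_hook}) gives $t_e\le1$. If it does, number the sites from the hub. Then $\prod h\ge(3n)^i(n-i)!\ge n!$, and again $t_e\le1$.

Let $j(e)=2$. Either both hubs feed $W_e$, or one does and the sink is at the opposite end. In both cases $h\ge3n$ on the whole wire, and $t_e\le\kappa^nn!/(3n)^n\le(\kappa/3)^n\le\alpha^n$. \eproof

We claim that a clean wire with $j(e)=1$ shares its hub $Lv$ with a wire having two hubs. The star $S_v$ is complete and contained in $\gamma$, because the wires at $v$ are not broken. Since $\gamma$ is a defect, a used arrow joins $S_v$ to a site $x\notin S_v$. This site is vacant and lies within distance $2L$ of $W_e$. It is therefore unflawed, so it is a hub. It can only be the far end of a wire at $v$, which proves the claim.

Each wire with two hubs accounts in this way for at most $4d$ wires. So at least $\ell/(4d+1)-Cf$ clean wires have $j(e)\ne1$. By (\ref{eq_record1}), (\ref{eq_product}) and Lemma \ref{lem_hook}, the record contributes at most
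\begin{equation}
\big(3n\,\alpha^{n/(4d+1)}\big)^\ell\,\big(C_n\eps^{\theta/n}\big)^f. \label{eq_record2}
\end{equation}

\subsection{Summation over the records}

We count the records with given $[\gamma]=U$, $\ell$ and $f$.

First choose the cells which contain flawed sites, in at most $2^{|U|}$ ways. Then specify the record on these cells and on all the wires which meet them. This involves at most $CL^df$ sites. The number of background marks at a site is at most one plus the number of background arrows into it. So these sites have at most two used marks each, apart from at most $X_0+X_1\le f$ further marks in total. A mark and its value have at most $(2d+1)(8^d+1)$ possibilities. This step therefore offers at most $C_n^f$ choices.

Next choose the other wires which meet $\gamma$, in at most $2^{2d|U|}$ ways. They have no flawed site, so the record on each is determined by the sink and its mark, with at most $(2d+1)n$ choices. The remaining sites of $\gamma$ are unflawed hubs. Their positions and marks offer at most $(2d+2)^{|U|}$ choices.

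By (\ref{eq_size}), there are at most $(Cn)^\ell C_n^f$ records. With (\ref{eq_record2}), the left-hand side of (\ref{eq_defects}) is at most
\[
\sum_{\ell+f\ge|U|/2}t^{\ell+f},\qquad t=\max\big(Cn^2\alpha^{n/(4d+1)},\ C_n\eps^{\theta/n}\big).
\]
Taking $n$ large and then $\eps$ small, we get $t\le\rho^2/4$. For nonempty $U$, the sum is then at most $\sum_{m\ge|U|/2}(2t)^m\le(4t)^{|U|/2}\le\rho^{|U|}$. This proves Proposition \ref{prop_defects}. \eproof

\section{The contour estimate}
\label{app_peierls}

\subsection{Phases and contours}

In this appendix, distances between cell indices are $\ell^\infty$ distances. Indices at distance one are $*$-adjacent, and $*$-connectedness refers to this relation. We use the following fact (see \cite[Appendix B.15]{FV}, and also \cite{Ti}). Let $d\ge2$, and let $K\subset\Z^d$ be finite, with $K$ and $K^c$ both $*$-connected. Then the points of $K$ which are $*$-adjacent to $K^c$ form a $*$-connected set, and so do the points of $K^c$ which are $*$-adjacent to $K$.

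Fix $s$, and write $\cE=\cE_s$ and $\cE'=\cE_s'$. We consider two kinds of tilings $\omega$: arbitrary tilings for $\cE$, and tilings for $\cE'$ in which some defect meets $S_0$. The \emph{weight} of $\omega$ is its term in (\ref{eq_Z}). Let $D$ be the union of the sets $[\gamma]$ over the defects of $\omega$. For the second kind of tiling, the origin is within distance one of $D$.

The index $v$ of a complete star $S_v$ always lies in $\Delta$. Let $A$ consist of the indices of the complete stars of $\omega$, together with all the indices of parity $s$ outside $\Delta$. If $v$ is at distance at least $2$ from $D$, define its \emph{phase} $\phi(v)$ to be the parity of $v$ if $v\in A$, and the opposite parity otherwise. By construction, $\phi=s$ outside $\Delta$.

Let $u,v$ be nearest neighbors at distance at least $2$ from $D$, with $u$ of parity $s$. Then exactly one of them lies in $A$. Indeed, if $u\notin\Delta$, then $u\in A$ and $S_v$ is not complete. If $u\in\Delta$, the wire between them is occupied and meets no defect, so it belongs to exactly one star of $\omega$. Consequently $\phi(u)=\phi(v)$.

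An index is \emph{bad} if it is within distance $3$ of $D$. A \emph{contour} $\Gamma$ is a $*$-component of the set of bad indices. The defects with $[\gamma]\subset\Gamma$ are called its defects, and they determine $\Gamma$.

Let $I$ range over the $*$-components of $\Z^d\setminus\Gamma$, and let $I_0$ be the unbounded one. The set $\partial I$ of points of $I$ which are $*$-adjacent to $\Gamma$ is $*$-connected and contains no bad index. Let $N_I$ be the set of indices within distance $2$ of $\partial I$. It is connected by nearest-neighbor paths and is at distance at least $2$ from $D$. So the phase has a constant value $\phi_I$ on $N_I$.

Set $K_I=I\setminus N_I$. The $3$-neighborhood of $K_I$ is contained in $I$. Every defect which is not a defect of $\Gamma$ satisfies $[\gamma]\subset K_I$ for some $I$.

\subsection{Erasing a contour}

\begin{lemma}
\label{lem_erase}
Fix one of the two kinds of tilings, a set $\Gamma$ and a family $\mathcal D$ of defects. For the second kind, assume that $0\in\Gamma$. The tilings in which $\Gamma$ is a contour with defects $\mathcal D$ have total weight at most
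\[
2^{|\Gamma|}\,Z(\cE)\prod_{\gamma\in\mathcal D}\widehat w(\gamma).
\]
\end{lemma}

\noindent{\bf Proof.} Write $\phi_0=\phi_{I_0}$. Let $t_I=0$ if $\phi_I=\phi_0$, and $t_I=(1,0,\dots,0)$ otherwise.

We first locate the components to be moved. If $\phi_I\ne s$, then $N_I\subset\Delta$. A bounded component $I$ lies in the convex hull of $\partial I$, and $\Z^d\setminus I_0$ lies in the convex hull of $\partial I_0$. As $\Delta$ is a box, we obtain the following:
\begin{itemize}
\item[(a)] if $\phi_0\neq s$, then $\Delta$ contains $N_{I_0}$ and the $2$-neighborhood of $\Z^d\setminus I_0$;
\item[(b)] if $t_I\ne0$, then $\Delta$ contains the $2$-neighborhood of $I$.
\end{itemize}
Note that $\cE$ contains every edge with both endpoints in $\Delta$. For the second kind of tiling, the origin and its neighbors lie in $\Gamma$, so $\sigma_\cE=\sigma_{\cE'}$ on the cells with index outside $\Gamma$.

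We construct a tiling $\tilde\omega$ for $\cE$. Delete the defects of $\Gamma$. Translate each defect with $[\gamma]\subset K_I$ by $Lt_I$. By (b) and the periodicity of $\pi$, this preserves its weight. Define $\tilde A$ to coincide with $A+t_I$ on each of the disjoint sets $K_I+t_I\subset I$, and with the class of parity $\phi_0$ elsewhere. Since the phase is $\phi_I$ on $N_I$, the sets $\tilde A$ and $A+t_I$ coincide on the whole $2$-neighborhood of $K_I+t_I$. Let $\tilde\omega$ consist of the translated defects, the stars $S_v$ with $v\in\tilde A\cap\Delta$, and singletons at all the other sites.

We check in each cell $Q_v$ that these defects and stars are disjoint, that they cover the occupied sites, and that the wires of the stars are occupied. Only $S_v$ and the neighboring stars can meet $Q_v$.
\begin{itemize}
\item[-] Suppose that $v$ is within distance one of some $K_I+t_I$. Then the defects, the stars and the prescribed opinions on $Q_v$ are the translates of the old ones on $Q_{v-t_I}$. Here we use (b) if $t_I\neq0$.
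\item[-] Otherwise, no defect meets $Q_v$, and $\tilde A$ is the class of parity $\phi_0$ within distance one of $v$. If $\phi_0=s$, the required properties follow from the definition of $\cE$. If $\phi_0\ne s$, then $v$ and its neighbors are outside $K_{I_0}$, hence in $\Delta$ by (a). So each edge at $v$ belongs to $\cE$ and has exactly one endpoint in $\tilde A\cap\Delta$.
\end{itemize}
Thus $\tilde\omega$ is a tiling for $\cE$ whose defects are exactly the translated ones. The weight of $\omega$ is that of $\tilde\omega$ multiplied by $\prod_{\gamma\in\mathcal D}\widehat w(\gamma)$.

The defects of $\omega$ can be recovered from $\tilde\omega$, $\mathcal D$ and the shifts $t_I$. Moreover, they determine $\omega$. Indeed, suppose that two different families of disjoint complete stars cover the same finite set of wires. A star belonging to only one family forces all the neighboring stars to belong to only the other one, and this propagates to infinity, which is impossible.

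Finally, each bounded component contains a point $v$ with $v+(1,0,\dots,0)\in\Gamma$. So there are at most $|\Gamma|$ such components, and at most $2^{|\Gamma|}$ choices of the shifts. \eproof

\subsection{End of the argument}

\noindent{\bf Proof of Proposition \ref{prop_peierls}.} The number of connected sets of size $m$ containing a given point is at most $C^m$. For small $\rho$, the sum of $\rho^{|U|/2}$ over all finite connected sets $U$ containing that point is thus at most $1$. The defects of a contour satisfy $\sum_{\gamma\in\mathcal D}|[\gamma]|\ge7^{-d}|\Gamma|$. Let $\rho_1=\rho^{1/(2\cdot7^d)}$. For fixed $\Gamma$, (\ref{eq_defects}) gives
\[
\sum_{\mathcal D}\prod_{\gamma\in\mathcal D}\widehat w(\gamma)\le\rho_1^{|\Gamma|}\exp\Big(\sum_{\text{defects }\gamma:\,[\gamma]\subset\Gamma}\widehat w(\gamma)\,\rho^{-|[\gamma]|/2}\Big)\le(3\rho_1)^{|\Gamma|}.
\]

Say that $\Gamma$ \emph{encloses} the origin if $0\notin I_0$. A $*$-connected set of size $m$ which encloses the origin has a point within distance $m$ of it, so there are at most $C^m$ such sets. Choose $\rho$ so that $\sum_{m\ge1}(6C\rho_1)^m\le1/4$. Lemma \ref{lem_erase} shows that each of the following families has total weight at most $Z(\cE)/4$:
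\begin{itemize}
\item[(i)] the tilings for $\cE$ with a contour enclosing the origin;
\item[(ii)] the tilings for $\cE'$ in which a defect meets $S_0$.
\end{itemize}

Consider a tiling for $\cE$ outside the family (i). Take a $*$-path from the origin to a remote point. If it meets a contour $\Gamma$, replace its portion from the first to the last visit by a path in $\partial I_0$. This creates no bad index on the path. After finitely many such replacements, the path has no bad index, and the phase is constant along it. Hence $\phi(0)=s$. This means that $S_0$ belongs to the tiling if $s=0$, and does not belong to it if $s=1$.

Let $Z_*$ be the total weight of the tilings for $\cE$ which contain $S_0$. We have shown that $Z_*\ge\frac34Z(\cE)$ if $s=0$, and that $Z_*\le\frac14Z(\cE)$ if $s=1$. Replacing $S_0$ by vacant singletons maps these tilings bijectively onto the tilings for $\cE'$ outside the family (ii), and it preserves weights. Therefore
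\[
Z_*\le Z(\cE')\le Z_*+\tfrac14Z(\cE),
\]
and both inequalities of the proposition follow. \eproof

\end{document}
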